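\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tind}{\operatorname{t\text{-}ind}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An Index Theorem for Elliptic Operators on Hilbert Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a Hilbert manifold with a Fredholm map to a Hilbert space, equivariant for a compact Lie group $G$. We construct a measure on $M$, an $L^2$-space, and a class of first order elliptic operators with variable coefficients which differentiate in all directions of $M$. We prove that such an operator, with a sufficiently strong potential, is essentially self-adjoint and has compact resolvent. Its symbol defines a class in a group $K_G(T^*M)$, and its analytic index equals the topological index of this class. No completeness, curvature, transversality or trace class condition is imposed on $M$ or on the map. For the Dirac operator, the index is the $\hat A$-genus of the virtual fundamental class of the zero set. As applications, we realize the Leray--Schauder degree and the Seiberg--Witten invariants by Fredholm indices on infinite dimensional manifolds.
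\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Atiyah and Singer \cite{AS} says three things: an elliptic operator is Fredholm, its symbol defines a $K$-theory class, and this class computes the index. In \cite{T1}, Takata set the goal of extending it to infinite dimensional manifolds. He constructed an analytic index for certain products of a finite dimensional manifold with a linear space of loops. In this paper we prove all three statements for a general class of operators on Hilbert manifolds. We begin with an informal version.

\begin{thm}\label{informal}
Let $M$ be a Hilbert manifold with an action of a compact Lie group $G$ and an equivariant Fredholm map $f$ to a Hilbert space. A first order elliptic operator on $M$ with a sufficiently strong potential is Fredholm. Its symbol defines a class in $K_G(T^*M)$, and its index in $R(G)$ is the topological index of this class.
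\end{thm}

When $G$ is trivial, every separable Hilbert manifold admits such a map \cite{EE1}. In applications $f$ is a nonlinear elliptic equation. The operator acts on the $L^2$-space of a Borel measure of full support on $M$, so ordinary functions act on the same space.

\begin{thm}\label{triple}
An operator as in Theorem \ref{informal} defines a spectral triple over a unital algebra of smooth functions which separates the points of $M$. Its spectral dimension is infinite.
\end{thm}

For Dirac operators the index formula has its familiar shape.

\begin{cor}\label{diracintro}
Suppose that $Z=f^{-1}(0)$ is compact, and that the index bundle $\ind(df)$ has even rank and a $Spin^c$-structure with first Chern class $c_1$. For each Hermitian vector bundle $F$ there is a Dirac operator on $M$ with coefficients in $F$. Its numerical index is
$$\bigl\langle \hat A(\ind df)\,e^{c_1/2}\,{\rm ch}(F),\,[Z]^{\rm vir}\bigr\rangle .$$
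\end{cor}

The zero set may be arbitrarily singular. In Section \ref{applications} we deduce that the Seiberg--Witten invariants are integer combinations of such indices, and that Furuta's $10/8$ inequality expresses the integrality of one equivariant index.

Let us explain the difficulties and the ideas. The first difficulty is the measure. Gaussian measures are usually not quasi-invariant under compact perturbations of the identity. We therefore use only charts in which almost all coordinates are components of $f$. In these charts a Gaussian measure on the target can be pulled back, as in the work of Eells and Elworthy \cite{EE2}. Our operators are locally the Bott--Dirac operator of \cite{HKT,HK} plus a term of the \emph{same} order. The coefficients of this term may depend on all the variables, and may involve all the derivatives and all the Clifford generators.

The second difficulty, stressed in \cite{T1}, is that a continuous function with compact support on $M$ is zero. However, there are many \emph{Sobolev} sections with compact support, and we take them as the initial domain.

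The third difficulty is that ellipticity is a pointwise condition, while no neighborhood is compact. Freezing the coefficients on small balls gives no uniform estimate, since a ball cannot be covered by finitely many balls of half the radius. We require the coefficients to have locally precompact range, in the spirit of Leray and Schauder, and we cut $M$ according to the \emph{values} of the coefficients. This gives a G{\aa}rding inequality (Proposition \ref{local}), which is the main analytic step. Remark \ref{necessary} shows what goes wrong without compactness.

Here is the precise statement. The terms are defined in Sections \ref{settings} and \ref{operators}. A smooth function $\lambda\geq1$ is called \emph{slowly varying} if $|d\lambda|\leq\lambda^{3/2}$ for a fixed invariant Riemannian metric.

\begin{thm}\label{main}
Let $(M,f)$ be a Fredholm $G$-manifold, and let $(D,\Phi)$ be an elliptic pair on a Fock bundle $S$. There is a locally bounded function $\lambda_0$ on $M$ such that the following hold for every invariant slowly varying function $\lambda\geq\lambda_0$. Such functions $\lambda$ exist.

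$(1)$ The operator $D+\lambda\Phi$ is essentially self-adjoint on compactly supported Sobolev sections, and its closure has compact resolvent in $L^2(M,S)$.

$(2)$ The pair has a symbol class $[\sigma+\Phi]\in K_G(T^*M)$, and
$$\ind(D+\lambda\Phi)=\tind[\sigma+\Phi]\in R(G).$$
\end{thm}

The potential plays the role that it has for Callias operators on noncompact finite dimensional manifolds \cite{Cal}. For trivial $G$ we also show that $K(T^*M)$ is the $K$-homology of $M$, and that every class is the symbol class of an elliptic pair on an open subset.

Let us compare this with previous studies. Fredholm Dirac operators on \emph{linear} infinite dimensional spaces, with constant principal symbol, were studied by Jaffe, Lesniewski and Weitsman \cite{JLW}, Arai \cite{Ara}, and Higson, Kasparov and Trout \cite{HKT,HK}. Up to a multiplicity space, the operator of \cite{T1} is the sum of such an operator and a finite dimensional Dirac operator. Takata developed the $KK$-theoretic index theory of these products in \cite{T2,T3}, and defined an index for loop spaces by localization in \cite{T4}. Loizides and Song \cite{LS} quantize Hamiltonian loop group spaces by operators on finite dimensional submanifolds.

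For general Hilbert manifolds, $C^*$-algebras and Poincar\'e duality maps were constructed in \cite{DT,GWY,T5}, and the approximation by finite dimensional submanifolds goes back to Mukherjea \cite{Muk}. Integration and degree formulas on Wiener manifolds and Wiener spaces are found in \cite{EE2,Kuo,Get}. To our knowledge, a Fredholm theorem and an index formula for elliptic operators with variable principal symbol on general Hilbert manifolds have not been obtained before.

Our proof uses the finite dimensional index theorem. The group $G$ is compact throughout. We do not treat equivariance under loop groups, or operators with infinite dimensional kernel such as the Dirac--Ramond operator.

The plan is as follows. Section \ref{preliminaries} collects the tools. Section \ref{settings} defines the manifolds, the bundles and the topological index. Section \ref{operators} defines the operators and their symbol classes. Section \ref{analytic} proves Theorem \ref{main}(1) and Theorem \ref{triple}, and Section \ref{indextheorem} proves Theorem \ref{main}(2). Section \ref{applications} contains the applications.

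\section{Preliminaries}\label{preliminaries}

Spaces and bundles on which operators act are complex and $\bb Z/2$-graded, and their tensor products are graded. The index of an odd, invariant, self-adjoint Fredholm operator is the class of its graded kernel in $R(G)$. For a bounded operator $a$ we put $\low(a)=\inf_{|v|=1}|av|$. The letter $K$ denotes constants which may change from line to line.

\subsection{The Bott--Dirac operator}

Let $H$ be a separable infinite dimensional real Hilbert space with an orthogonal $G$-action. We split it into finite dimensional invariant blocks, and list orthonormal bases of the blocks as $e_1,e_2,\dots$. An integer $n\geq0$ is a \emph{level} if $V_n={\rm Span}(e_1,\dots,e_n)$ is a sum of blocks. The letters $n,l,l'$ always denote levels, and $H_n=V_n^\perp$.

Fix numbers $\alpha_j>0$ and $\omega_j\geq1$, constant on blocks, with
$$\sum_{j\geq1}\alpha_j\leq1,\qquad \omega_j\to\infty,$$
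and put $\beta_j=\alpha_j/\sqrt{\omega_j}$. Let $\gamma_n$ be the Gaussian probability measure on $H_n$ for which the coordinates $x_j$ are independent and centered with variance $\beta_j^2$.

Let $\Lambda_n$ be the completed exterior algebra of $H_n\otimes\bb C$, and let $b_j^*=e_j\wedge$. The operators $c_j=i(b_j^*-b_j)$ and $\hat c_j=b_j^*+b_j$ are anticommuting self-adjoint involutions. On $L^2(H_n,\gamma_n;\Lambda_n)$ we put $P_j=-i(\partial_j-x_j/2\beta_j^2)$ and
$$B_n=\sum_{j>n}\alpha_j\Bigl(c_jP_j+\frac{x_j}{2\beta_j^2}\hat c_j\Bigr)=\sum_{j>n}\alpha_j\Bigl(-ic_j\partial_j+\frac{x_j}{\beta_j^2}b_j\Bigr),\qquad C_n=\sum_{j>n}x_j\hat c_j .$$
These operators are invariant, and $C_n^2=|x|^2$. In terms of the annihilation operators $\mathfrak a_j=\beta_j\partial_j$ we have
$$B_n^2=\sum_{j>n}\omega_j(\mathfrak a_j^*\mathfrak a_j+b_j^*b_j).$$
Hence $B_n$ is essentially self-adjoint on polynomial forms, it has compact resolvent, and its kernel consists of the constants (compare \cite{HK}). Since $x_j=\beta_j(\mathfrak a_j+\mathfrak a_j^*)$ and $P_j=(\mathfrak a_j-\mathfrak a_j^*)/2i\beta_j$, we have
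\begin{equation}\label{ladder}
\beta_j^2\|P_ju\|^2\leq\|B_nu\|^2+\|u\|^2,\qquad \|x_ju\|^2\leq4\beta_j^2(\|B_nu\|^2+\|u\|^2).
\end{equation}

\begin{lemma}\label{bott}
For $t\geq0$, the operator $B_n+tC_n$ is self-adjoint on $\dom B_n$, with compact resolvent and index $1$. Moreover,
$$\|(B_n+tC_n)u\|^2\geq\|B_nu\|^2+t^2\|\,|x|u\|^2-t\|u\|^2 .$$
\end{lemma}
\begin{proof}
By (\ref{ladder}), $C_n$ is bounded on $\dom B_n$. The anticommutator of $B_n$ and $x_j\hat c_j$ is $\alpha_j(2b_j^*b_j-1+x_j^2/\beta_j^2)\geq-\alpha_j$. Summation over $j$ gives the inequality. It shows that $C_n$ is bounded relative to $B_n+tC_n$, uniformly for bounded $t$. The other assertions follow by applying the Kato--Rellich theorem in finitely many small steps.
\end{proof}

\subsection{Two lemmas on indices}

The operators $T_s$, $T$ and $T'$ in this subsection are odd, invariant and self-adjoint.

\begin{lemma}\label{homotopy}
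Suppose that $T_s$ $(0\leq s\leq1)$ have a common core on which $s\mapsto T_su$ is continuous, and that $\bigcup_s\{u:\|T_su\|+\|u\|\leq1\}$ is precompact. Then $\ind T_s$ is constant.
\end{lemma}
\begin{proof}
The resolvents $R_s=(T_s+i)^{-1}$ and their adjoints are strongly continuous. The operators $R_s-R_{s_0}$ map the unit ball into a fixed compact set, on which $(R_s-R_{s_0})^*\to0$ uniformly as $s\to s_0$. Thus $R_s$ is norm continuous. If $\pm a$ are not eigenvalues of $T_{s_0}$, the spectral projection of $T_s$ for $[-a,a]$ is continuous near $s_0$. Its graded range represents $\ind T_s$.
\end{proof}

The next lemma is a form of a familiar argument in relative index theory.

\begin{lemma}\label{comparison}
Let $T$ and $T'$ be Fredholm on $\ca H$ and $\ca H'$. Let $J:\ca H\to\ca H'$ be bounded, even and equivariant, with $J\dom T\subseteq\dom T'$. Assume that $J$ is compact, or that $T$ and $T'$ have compact resolvent. Suppose that for some $c>0$,
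$$\|Tu\|^2+\|Ju\|^2\geq c\|u\|^2,\qquad \|T'u'\|^2+\|J^*u'\|^2\geq c\|u'\|^2,\qquad\|JT-T'J\|<c .$$
Then $\ind T=\ind T'$.
\end{lemma}
\begin{proof}
Reverse the grading of $\ca H'$. The operator $\mathbf T=\left(\begin{smallmatrix}T&J^*\\J&-T'\end{smallmatrix}\right)$ is a relatively compact perturbation of $T\oplus(-T')$, so its index is $\ind T-\ind T'$. The cross terms in $\|\mathbf T(u,u')\|^2$ add up to $2{\rm Re}\langle(JT-T'J)u,u'\rangle$. Hence $\mathbf T$ is injective.
\end{proof}

\subsection{The finite dimensional index theorem}

Let $N$ be a finite dimensional $G$-manifold. An odd invariant self-adjoint bundle endomorphism $a$ over $T^*N$, invertible outside a compact set, defines a class $[a]\in K_G(T^*N)$. An embedding $i:N\to N'$ induces a map $i_!:K_G(T^*N)\to K_G(T^*N')$. On a tubular neighborhood, $i_!$ adds to $a$ the Bott symbol $\sum(\xi_jc_j+x_j\hat c_j)$ in the normal variables.

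\begin{thm}[\cite{AS}]\label{AS}
There are homomorphisms $\tind:K_G(T^*N)\to R(G)$ with $\tind\circ\, i_!=\tind$ and the following property. Let $Q$ be an odd, invariant, self-adjoint, classical elliptic pseudodifferential operator of order $0$, equal to a unitary bundle map outside a compact set. Then $Q$ is Fredholm, and $\ind Q$ is the topological index of its symbol.
\end{thm}

\section{Settings and division of the problem}\label{settings}

\begin{dfn}
A \emph{Fredholm $G$-manifold} is a separable metrizable smooth Hilbert manifold $M$ with a smooth $G$-action, together with a smooth equivariant Fredholm map $f:M\to H$ of constant index $d$.
\end{dfn}

We use only levels $n\geq-d$. Write $f_j$ for the components of $f$, and $p_n:M\to H_n$ for its projection to $H_n$. Let $M_n$ be the open set on which $p_n$ is a submersion. These sets increase and cover $M$. On $M_n$ we have the bundle $T_n=\ker dp_n$ of rank $n+d$, and the submanifold
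$$N_n=M_n\cap p_n^{-1}(0)$$
of dimension $n+d$. The virtual bundles $T_n-V_n$ form the index bundle $\ind(df)$.

\begin{dfn}
We put $K_G(T^*M)=\varinjlim K_G(T^*N_n)$, using the maps $i_!$ of the inclusions $N_n\subseteq N_l$. The \emph{topological index} $\tind:K_G(T^*M)\to R(G)$ is induced by the topological indices of the $N_n$.
\end{dfn}

A \emph{chart of level $n$} is an open embedding $x=(x_j)_{j>-d}$ of an open subset of $M$ into $\bb R^{n+d}\times H_n$ with $x_j=f_j$ for all $j>n$. Such charts cover $M_n$, and they are also charts of every higher level. We put $\alpha_j=\beta_j=1$ for $j\leq0$. A \emph{ball} is an open ball in a chart whose closed ball lies in the chart and is closed in $M$.

A \emph{horizontal lift} is a smooth right inverse $X:H_n\to TM$ of $dp_n$. In a chart, $X_j:=X(e_j)=\partial_j+\sum_{a\leq n}X_j^a\partial_a$. The functions $X_j^a$ and their derivatives are locally bounded, uniformly in $j$.

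The manifold $M$ has smooth partitions of unity. By averaging, it has invariant partitions of unity, metrics, connections and horizontal lifts. Every neighborhood of an invariant compact set supports an invariant smooth function with bounded derivative which equals $1$ near that set.

\begin{dfn}
A \emph{Fock bundle} $S$ consists of an increasing cover of $M$ by invariant open sets $O_n\subseteq M_n$, nonzero graded Hermitian $G$-bundles $E_n\to O_n$ of finite rank, and compatible isomorphisms
$$E_l|_{O_n}\cong E_n\otimes\Lambda\bigl((V_l\ominus V_n)\otimes\bb C\bigr)\qquad(l>n).$$
We regard $S$ as the Hilbert bundle with $S|_{O_n}=E_n\otimes\Lambda_n$.
\end{dfn}

Let $\ca C_m$ be the norm closure of $\bigcup_l\End(E_{l,m})$ in the bounded operators on $S_m$. Compression to $E_l\otimes1\subseteq S$ defines equivariant contractions $\pi_l:\ca C\to\End(E_l)\subseteq\ca C$, which preserve parity and adjoints. They converge pointwise to the identity, hence uniformly on compact subsets of a fibre. From now on a chart of level $n$ lies in $O_n$ and includes a graded unitary trivialization of $E_n$. This trivializes $S$ and $\ca C$.

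The problem now has three parts: to define operators which have a symbol class in $K_G(T^*M)$, to prove that they are Fredholm, and to compare their indices with indices on $N_l$. We treat these in the next three sections.

\section{The $L^2$-space and the elliptic operators}\label{operators}

\subsection{The measure and the Sobolev sections}

A Borel measure $\mu$ on $M$ is \emph{smooth} if in each chart it has the form $\rho\,dx\,d\gamma_n$, where $dx$ is Lebesgue measure on $\bb R^{n+d}$ and $\rho$ is smooth and positive. A transition map has the form $\tau(x,y)=(\tau_y(x),y)$ with $y\in H_n$. So this condition is independent of the chart, by Fubini's theorem, and it is clearly independent of the level.

On $M_n$, the integral over $\gamma_n$ of the Riemannian volumes of the fibres of $p_n$ is an invariant smooth measure. We patch these to an invariant smooth measure $\mu$ on $M$, which defines $L^2(M,S)$. In a chart we always multiply sections by $\sqrt\rho$, so that they lie in $L^2(dx\,d\gamma_n)$.

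Put $P_j=-i\partial_j$ for $j\leq n$. With the above convention, $P_j$ does not change when the level is raised. Let $W^n$ be the space of sections on $\bb R^{n+d}\times H_n$ for which
$$\|u\|_n^2=\|u\|^2+\sum_{j\leq n}\alpha_j^2\|P_ju\|^2+\|B_nu\|^2$$
is finite. By (\ref{ladder}),
\begin{equation}\label{Pj}
\|P_ju\|\leq\beta_j^{-1}\|u\|_n\qquad\text{for all }j.
\end{equation}
Consider sections supported in a fixed bounded set. The formula for $B_n^2$ shows that $W^n$ and $W^l$ contain the same such sections, and that $\bigl|\|u\|_n^2-\|u\|_l^2\bigr|\leq K_l\|u\|^2$. Their inclusion from $W^n$ into $L^2$ is compact, by Rellich's lemma and the compactness of the resolvent of $B_n$.

For a covector $\zeta=\sum\zeta_jdx_j$ we put $|\zeta|_\alpha^2=\sum\alpha_j^2\zeta_j^2$. Different charts give locally equivalent norms. Fix a smooth function $\theta:\bb R\to[0,1]$, equal to $1$ near $0$ and supported in $[-1,1]$, and put
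$$\varrho=\sum_{j\geq1}f_j^2/\alpha_j\in[0,\infty],\qquad\theta_R=\theta(\varrho/R),$$
with $\theta(\infty)=0$. Cutoffs of this kind are standard in Gaussian analysis. The function $\varrho$ is finite almost everywhere, because $\sum\beta_j^2/\alpha_j<\infty$. The set $\{\varrho\leq R\}$ meets every closed ball in a \emph{compact} set, because $\alpha_j\to0$.

\begin{lemma}\label{sobolev}
$(1)$ A bounded $C^1$ function $\chi$ with bounded derivative preserves $W^n$, and $[B_n,\chi]=-i\sum_{j>n}\alpha_jc_j\partial_j\chi$.

$(2)$ Let $\tau$ be a transition map and $g$ a smooth function with values in the even endomorphisms of the fibre of $E_n$. For sections supported near a given point, the map $\ca Uu=g\cdot(u\circ\tau)$ preserves $W^n$, and
$$P_j\ca U=\ca UP_j+R_j,\qquad B_n\ca U=\ca UB_n+\sum_{j>n}\alpha_jc_jR_j,$$
where $R_ju=\sum_{a\leq n}(\partial_j\tau_a-\delta_{ja})\,\ca UP_au-i(\partial_jg)(u\circ\tau)$.

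$(3)$ Let $u\in W^n$ be supported in a ball near whose closure $f$ and $df$ are bounded. Then $\theta_Ru$ is a limit in $W^n$ of sections $\chi u$, with $\chi$ smooth and $|d\chi|_\alpha\leq K/R$ on the ball. Moreover, $\theta_Ru\to u$ in $W^n$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Products of a test function of finitely many variables and a vector in some $E_l$ span a dense subspace of $W^n$.

(1) If $\chi$ depends on finitely many variables, this is the Leibniz rule on that subspace. In general, compose $\chi$ with the projections to the first variables. The resulting functions and commutators converge pointwise and boundedly, and $B_n$ is closed.

(2) Work in a neighborhood where $\tau^{\pm1}$, $g$ and their derivatives are bounded. If $u$ is a cutoff function times an element of the dense subspace, the formulas follow from (1) and the chain rule. Since $\|R_ju\|\leq K\|u\|_n$ uniformly in $j$, they extend by continuity.

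(3) Let $\varrho_l$ be the partial sums of $\varrho$. For $l'>l\geq n$ we have $|d\varrho_{l'}-d\varrho_l|_\alpha\leq2|p_l|$. So $\chi=\theta(\varrho_l/R)$ satisfies the stated bound, and $\chi$ and $d\chi$ converge almost everywhere as $l\to\infty$. Both assertions follow from (1) and dominated convergence.
\end{proof}

Let $W_c$ be the span of the sections which have compact support in some chart and lie in $W^n$ there. By the lemma, $W_c$ is dense in $L^2(M,S)$, invariant under $G$, and stable under multiplication by $C^1$ functions. An element of $W_c$ supported in any chart lies in the space $W^n$ of that chart. We write $W_c(U)$ for the elements supported in $U$.

\subsection{Elliptic pairs}

We call a map into a Banach space \emph{tame} if it is $C^1$, its derivative is bounded, and its range is precompact.

\begin{dfn}\label{firstorder}
A \emph{first order operator} is an odd, invariant, symmetric operator $D:W_c\to L^2(M,S)$ which, in some chart around each point, has the form
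\begin{equation}\label{form}
D=B_n+\sum_{j>-d}A_jP_j+A,\qquad\sum_j\beta_j^{-1}\|A_j\|_{C^1}<\infty .
\end{equation}
Here the $A_j$ are tame maps into the odd self-adjoint elements of $\ca C$, and $A$ is a bounded continuous map into $\ca C$. The \emph{symbol} of $D$ is
$$\sigma(m,\zeta)=\sum_{j>n}\alpha_j\zeta_jc_j+\sum_j\zeta_jA_j(m)\qquad(\zeta\in T_m^*M).$$
A \emph{potential} is an odd invariant self-adjoint section $\Phi$ of $\ca C$ such that $\Phi-C_n$ is tame in some chart around each point.
\end{dfn}

The series in (\ref{form}) converges on $W^n$ by (\ref{Pj}). We have $[D,\chi]=-i\sigma(d\chi)$, so the symbol is intrinsic. The form (\ref{form}) is locally preserved when the level is raised. By Lemma \ref{sobolev}(2) it is also locally preserved by a change of chart or of smooth measure: the new terms in the coefficients are $C^1$-convergent series of tame maps.

\begin{dfn}
Let $D$ be a first order operator and $\Phi$ a potential. Put
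$$\nu(m)=\inf_{\zeta\in T^*_mM}\low\bigl(\sigma(m,\zeta)+\Phi(m)\bigr),\qquad Z=\nu^{-1}(0).$$
We call $(D,\Phi)$ an \emph{elliptic pair} if $\low\sigma(m,\zeta)\geq\delta(m)|\zeta|_\alpha$ with $\delta(m)>0$ at each point, and the \emph{singular set} $Z$ is compact.

A \emph{homotopy} is a family of elliptic pairs $(D_s,\Phi_s)$, $0\leq s\leq1$, whose local coefficients satisfy the conditions of Definition \ref{firstorder} as functions of $(s,m)$, and for which $\nu:=\min_s\nu_s$ has compact zero set $Z$.
\end{dfn}

The symbol is locally Lipschitz in $m$ as a linear map for the norm $|\cdot|_\alpha$. Hence $\delta$ can be chosen locally constant, the infimum defining $\nu$ can locally be taken over bounded $|\zeta|_\alpha$, and $\nu$ is continuous. For a homotopy, all this is uniform in $s$.

We call a ball \emph{standard} if, near its closure, the local forms of Definition \ref{firstorder} hold, $\delta$ can be chosen constant, $f$ and $df$ are bounded, and the Riemannian norm is equivalent to the norm of the chart. When a horizontal lift is in use, we also require the $X_j^a$ to be uniformly bounded there. All small balls around a point are standard.

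\begin{rmk}\label{necessary}
Let $G$ be trivial, $M=H$ and $D=B_0$. By Bessaga's theorem \cite{Bes} there is a smooth map $v:H\to H$ with $|v|\geq1/2$ and $v(x)-x$ bounded. For $\Phi=\sum v_j\hat c_j$, the symbol $\sigma+\Phi$ is uniformly invertible. Nevertheless $D+t\Phi$ has index $1$ for every $t\geq0$, by Lemma \ref{bott}. Thus, without a compactness condition on the coefficients, a uniformly invertible symbol does not make the index vanish.
\end{rmk}

\subsection{The Dirac operator}

\begin{lemma}\label{split}
On an invariant open subset of $O_l$, let $X$ be an invariant horizontal lift. Let $\sigma_l$ be an equivariant $C^1$ bundle map from $T_l^*$ to the odd self-adjoint part of $\End(E_l)$. Then there is a first order operator with symbol
\begin{equation}\label{splitsymbol}
\sigma_l(\zeta|_{T_l})+\sum_{j>l}\alpha_j\zeta(X_j)c_j .
\end{equation}
The same holds for families.
\end{lemma}
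\begin{proof}
Take an invariant unitary connection $\nabla$ on $E_l$, and consider the invariant operator
$$\sigma_l(-i\nabla|_{T_l})+\sum_{j>l}\alpha_j\bigl(-ic_j\nabla_{X_j}+\beta_j^{-2}f_jb_j\bigr).$$
In a chart of level $l$ it has the form (\ref{form}), with $A_a=\sigma_l(dx_a)+\sum_{j>l}\alpha_jX_j^ac_j$ for $a\leq l$, and $A_j=0$ for $j>l$. These coefficients are locally tame. The formal adjoint differs from the operator by the continuous term $A^*-A-i\sum_a\partial_aA_a$. We take the symmetric part.
\end{proof}

An equivariant $Spin^c$-structure on $\ind(df)$ means a system of equivariant $Spin^c$-structures on the bundles $T_n\oplus V_n$ which is compatible with raising the level.

\begin{pro}\label{dirac}
Suppose that $d$ is even, $f^{-1}(0)$ is compact, and $\ind(df)$ has an equivariant $Spin^c$-structure. Then there is a spinor Fock bundle $S$. For every Hermitian $G$-bundle $F$ of finite rank, there is an elliptic pair $(D_F,\Phi)$ on $S\otimes F$ with
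$$(\sigma(\zeta)+\Phi)^2=q(\zeta)+|f|^2,$$
where $q$ is a quadratic form on $T^*M$ locally equivalent to $|\zeta|_\alpha^2$.
\end{pro}
\begin{proof}
Take invariant horizontal lifts $X^n$ on $M_n$ and an invariant locally finite partition of unity $\chi_n$ subordinate to the $M_n$. Put
$$q(\zeta)=\sum_n\chi_n\Bigl(\bigl|\zeta|_{T_n}\bigr|^2+\sum_{j>n}\alpha_j^2\zeta(X^n_j)^2\Bigr).$$
Let $O_l$ be the complement of $\bigcup_{n>l}\supp\chi_n$. On $O_l$, the vectors $X_j=\sum_n\chi_nX_j^n$ $(j>l)$ form a horizontal lift, and $X_j^n-X_j\in T_l$. Since
$$\sum_n\chi_n\zeta(X^n_j)^2=\zeta(X_j)^2+\sum_n\chi_n\zeta(X_j^n-X_j)^2,$$
we have $q(\zeta)=q_l(\zeta|_{T_l})+\sum_{j>l}\alpha_j^2\zeta(X_j)^2$ for a smooth metric $q_l$ on $T_l^*$. In particular, $\zeta\mapsto(\zeta|_{T_l},(\alpha_j\zeta(X_j))_{l<j\leq l'})$ is an isometry $T_{l'}^*\cong T_l^*\oplus(V_{l'}\ominus V_l)$ over $O_l$.

Let $E_l$ be the spinor bundle of $T_l^*\oplus V_l$. These bundles form a Fock bundle, in which the added Clifford generators act by $c_j$ and $\hat c_j$. Let $\sigma_l$ be Clifford multiplication by $T_l^*$. Then (\ref{splitsymbol}) is independent of $l$. So is the sum $\Phi$ of $C_l$ and Clifford multiplication by the $V_l$-component of $f$.

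Lemma \ref{split} gives operators $D_l$ on $O_l$ with this symbol. Put $D_F=\sum\psi_lD_l$ for an invariant partition of unity $\psi_l$ subordinate to the $O_l$. It is symmetric because $\sum\sigma(d\psi_l)=0$.
\end{proof}

\subsection{The symbol class}\label{symbolclass}

Let $(D,\Phi)$ be an elliptic pair and $X$ a horizontal lift of level $n$. For $l\geq n$ and $\xi\in T_l^*$, let $\tilde\xi\in T^*M$ be the extension of $\xi$ which vanishes on $X(H_l)$. We define the \emph{truncations}
$$\sigma_l(\xi)=\pi_l\sigma(\tilde\xi),\qquad\varphi_l=\pi_l\Phi,\qquad a_l=\sigma_l+\varphi_l .$$
Let $\sigma^{[l]}$ be the symbol (\ref{splitsymbol}), and let $\Phi^{[l]}=\varphi_l+C_l$. Then
\begin{equation}\label{square}
(\sigma^{[l]}(\zeta)+\Phi^{[l]})^2=a_l(\zeta|_{T_l})^2+\sum_{j>l}\alpha_j^2\zeta(X_j)^2+|p_l|^2 .
\end{equation}
So the function $\nu$ of this pair is $\nu^{[l]}=\bigl(\inf_\xi\low(a_l(\xi))^2+|p_l|^2\bigr)^{1/2}$.

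\begin{lemma}\label{truncation}
Let $U$ be a standard ball. The following hold on $\overline U$, uniformly in $s$ for a homotopy.

$(1)$ There are $\eps_l\to0$ such that
$$\|\sigma(\zeta)-\sigma^{[l]}(\zeta)\|\leq\eps_l|\zeta|_\alpha,\qquad\|\Phi-\Phi^{[l]}\|\leq\eps_l,\qquad|\nu-\nu^{[l]}|\leq\eps_l .$$

$(2)$ Every sequence in $\overline U$ along which $\nu\to0$ has a convergent subsequence. Hence $\inf_{\overline U\setminus O}\nu>0$ for every open set $O\supseteq Z$.
\end{lemma}
\begin{proof}
(1) Replacing $X_j$ by $\partial_j$ for $j>l$ changes $\sigma^{[l]}(\zeta)$ by at most $K|\zeta|_\alpha\sum_{j>l}\alpha_j$. So we may take $X_j=\partial_j$. Then $\sigma-\sigma^{[l]}=\sum\zeta_jA_j^{(l)}$, where $A_j^{(l)}=A_j-\pi_lA_j$ for $j\leq l$, and $A_j^{(l)}=A_j$ for $j>l$. By precompactness of the ranges and dominated convergence,
\begin{equation}\label{tail}
\sum_j\beta_j^{-1}\sup_{\overline U}\|A_j^{(l)}\|\to0 .
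\end{equation}
This gives the first estimate, since $|\zeta_j|\leq\beta_j^{-1}|\zeta|_\alpha$. The second holds because $\Phi-\Phi^{[l]}=(1-\pi_l)(\Phi-C_n)$. The third follows after enlarging $\eps_l$, since for large $l$ both infima can be taken over a fixed bounded set of $\zeta$.

(2) We have $|p_l|\leq\nu^{[l]}\leq\nu+\eps_l$ for all large $l$. Hence the sequence is totally bounded in the chart.
\end{proof}

Choose $n$ with $Z\subseteq O_n$, an invariant horizontal lift on $O_n$, and invariant open sets with $Z\subseteq O'\subseteq\overline{O'}\subseteq O$, such that $\overline O$ is covered by finitely many standard balls in $O_n$. Then $\nu$ is bounded below on $\overline O\setminus O'$. Let $D^{[l]}$ be an operator on $O$ with symbol $\sigma^{[l]}$.

We claim that for large $l$ the segment
\begin{equation}\label{segment}
(1-s)(D,\Phi)+s(D^{[l]},\Phi^{[l]})
\end{equation}
is a homotopy on $O$. By Lemma \ref{truncation}(1), its symbols are elliptic and its singular set lies in $O'$. This set is therefore closed in $M$. Truncation at a level $l'\geq l$ does not change $(\sigma^{[l]},\Phi^{[l]})$. So Lemma \ref{truncation} holds for the segment on the same balls, and its singular set is compact. This proves the claim.

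By (\ref{square}), the singular set of $(D^{[l]},\Phi^{[l]})$ lies in $N_l$, and $a_l$ is invertible outside a compact subset of $T^*(N_l\cap O)$.

\begin{dfn}
The \emph{symbol class} $[\sigma+\Phi]\in K_G(T^*M)$ is the image of $[a_l]\in K_G(T^*(N_l\cap O))$ for large $l$.
\end{dfn}

Let us check that this is well defined. For $l'$ much larger than $l$, the $l'$-truncation of (\ref{segment}) is a compactly supported homotopy over $T^*(N_{l'}\cap O)$ from $a_{l'}$ to
$$a_l+\sum_{l<j\leq l'}\bigl(\alpha_j\xi(X_j)c_j+f_j\hat c_j\bigr).$$
This symbol represents $i_![a_l]$. Two horizontal lifts give truncations whose difference tends to zero as $l\to\infty$, and so they are joined by a segment in the same way. Finally, shrinking $O$ does not change the support of $a_l$ for large $l$.

\section{The analytic index and the spectral triple}\label{analytic}

In this section $(D,\Phi)$ is an elliptic pair or a homotopy. In the second case we omit $s$ from the notation, and all neighborhoods and constants are independent of $s$. We write $T=D+\lambda\Phi$, where $\lambda$ is slowly varying.

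\subsection{Local estimates}

\begin{pro}\label{local}
Every point has arbitrarily small standard balls $U$ around it with the following properties.

$(1)$ $\|u\|_n\leq K(\|Du\|+\|u\|)$ for $u\in W_c(U)$.

$(2)$ If $u\in\dom T^*$ and $\psi$ is a smooth function supported in $U$, then $\psi\theta_Ru\in W_c$.

$(3)$ For every $\eps>0$ there is $K_\eps$, independent of $\lambda$, such that
$$\|\nu\lambda u\|\leq2\|Tu\|+\eps\|\lambda u\|+K_\eps\|u\|\qquad(u\in W_c(U)).$$
\end{pro}
\begin{proof}
We work in a standard ball around the given point $m_0$, with ellipticity constant $\delta\leq1$, and we use truncations with $X_j=\partial_j$. For fixed $m$, let $\sigma_l(m,P)=\sum_{j\leq l}\sigma_l(m,dx_j)P_j$. This is a constant coefficient operator on $\bb R^{l+d}$.

(1) Put $D_0=\sigma_l(m_0,P)+B_l$. The two summands anticommute. For large $l$, the Fourier transform and Lemma \ref{truncation}(1) show that $D_0$ is self-adjoint on $W^l$, with
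$$\|D_0v\|+\|v\|\geq\tfrac\delta2\|v\|_l .$$
By (\ref{Pj}), (\ref{tail}) and the $C^1$ bound in (\ref{form}), we can take $l$ large and the ball small so that, for $v\in W^n$ supported in the ball,
\begin{equation}\label{relative}
\|(D-D_0)v\|\leq\tfrac\delta4\|v\|_n+K\|v\|\leq\tfrac12\|D_0v\|+K'\|v\| .
\end{equation}
These inequalities give (1).

(2) Take a bump function $\chi$ supported in this ball, and let $U$ be a smaller ball near whose closure $\chi=1$. By Lemma \ref{sobolev}(3), the operator $\widetilde D=D_0+\chi(D-D_0)\chi$ is symmetric on $W^l$. By (\ref{relative}) and the Kato--Rellich theorem, it is self-adjoint. For $v\in W^l$ we have $\psi\theta_Rv\in W_c$. Since $\psi\theta_R$ has compact support, Lemma \ref{sobolev}(3) gives
$$\|T(\psi\theta_Rv)-\psi\theta_R\widetilde Dv\|\leq K\|v\| .$$
Thus $v\mapsto\langle\psi\theta_Ru,\widetilde Dv\rangle$ is $L^2$-bounded, and $\psi\theta_Ru\in W^l$.

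(3) We may assume $\eps<1$. By (1), $\|v\|_n\leq K(\|Tv\|+\|\lambda v\|)$ on $W_c(U)$. Consider the map
$$\Theta=(\sigma_l,\ \varphi_l,\ |p_l|^2,\ \log\lambda),$$
where $\sigma_l$ stands for the list of its coefficient matrices. It is a $C^1$ map from $U$ to a \emph{finite dimensional} vector space, and $|d\Theta|\leq K_l\lambda^{1/2}$. For $m'\in U$ put $t=\lambda(m')$ and
$$T'=\bigl(\sigma_l(m',P)+t\varphi_l(m')\bigr)+(B_l+tC_l).$$
Note that $C_l$ is not frozen. Let $U'=\{m\in U:|\Theta(m)-\Theta(m')|\leq\eta\}$.

Choose first $l$ large, and then $\eta$ small, independently of $m'$ and $\lambda$. By (\ref{Pj}), (\ref{tail}) and Lemma \ref{truncation}(1), we can arrange that
$$\|(T-T')v\|\leq\eps(\|Tv\|+\|\lambda v\|)+K\|v\|\qquad(v\in W_c(U')),$$
and that for $m\in U'$ we have $t\leq2\lambda(m)$ and
$$t^2\Bigl(\inf_\xi\low(a_l(m',\xi))^2+|p_l(m)|^2\Bigr)\geq\lambda(m)^2\bigl(\nu(m)^2-\eps^2\bigr).$$
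After the Fourier transform in $\bb R^{l+d}$, the first summand of $T'$ is the odd matrix $t\,a_l(m',\xi/t)$, which anticommutes with the second summand. So Lemma \ref{bott} gives
$$\|T'v\|^2\geq\|\nu\lambda v\|^2-\eps^2\|\lambda v\|^2-2\|\lambda^{1/2}v\|^2 .$$
Consequently,
\begin{equation}\label{piece}
\|\nu\lambda v\|\leq2\|Tv\|+2\eps\|\lambda v\|+K\|\lambda^{1/2}v\|\qquad(v\in W_c(U')).
\end{equation}

On the target of $\Theta$, take lattice translates $g_k$ of one test function, with $\sum g_k^2=1$ and supports of diameter at most $\eta$. Put $\chi_k=g_k\circ\Theta$. Then $\sum_k\|\sigma(d\chi_k)\|^2\leq K\lambda$. For $u\in W_c(U)$, only finitely many $\chi_ku$ are nonzero, and
$$\Bigl(\sum_k\|T\chi_ku\|^2\Bigr)^{1/2}\leq\|Tu\|+K\|\lambda^{1/2}u\| .$$
Each $\chi_ku$ satisfies (\ref{piece}). By Minkowski's inequality in $k$, so does $u$, with a larger $K$. Finally, use $K\lambda^{1/2}\leq\eps\lambda+K^2/\eps$ and replace $\eps$ by $\eps/3$.
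\end{proof}

\subsection{The Fredholm property}

Choose a smooth locally finite partition of unity $(\chi_k)_{k\geq1}$ such that $\chi_k$ has bounded derivative and is supported in a ball $U_k$ as in Proposition \ref{local}. We arrange that $\overline U_k\cap Z=\emptyset$ for $k>k_0$. For example, take bump functions $\psi_k$ such that the interiors of the sets $\{\psi_k=1\}$ cover $M$, the first $k_0$ of them covering $Z$, and put $\chi_k=\psi_k\prod_{i<k}(1-\psi_i)$.

Let $O\supseteq Z$ be open. By Lemma \ref{truncation}(2), $\nu\geq\nu_0>0$ on $U_k\setminus O$. We apply Proposition \ref{local}(3) with $\eps=\nu_0/2$ to $\chi_ku$, and then Proposition \ref{local}(1). Writing $n$ for the level of $U_k$, we get
\begin{equation}\label{chartwise}
\|\chi_ku\|_n+\|\lambda\chi_ku\|\leq K_{k,O}\bigl(\|Tu\|+\|u\|+\|1_O\lambda u\|\bigr)\qquad(u\in W_c).
\end{equation}
For $k>k_0$ this holds without the last term, with a constant $K_k$. These constants do not depend on $\lambda$.

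Put $h=\sum r_k\chi_k$, where the numbers $r_k\in(0,1]$ tend to zero so fast that $\|\sigma(dh)\|\leq1$. Then $0<h\leq1$, and each set $\{h\geq\eps\}$ is covered by finitely many of the sets $\supp\chi_k$. We define the locally bounded function
$$\lambda_0=h^{-2}\Bigl(1+\sum_{k>k_0}2^kK_k1_{\supp\chi_k}\Bigr).$$
If $\lambda\geq t\lambda_0$ for a constant $t\geq1$, then (\ref{chartwise}) gives
\begin{equation}\label{far}
t\|h^{-2}\chi_ku\|\leq2^{-k}(\|Tu\|+\|u\|)\qquad(k>k_0).
\end{equation}
Summing over all $k$, we obtain
\begin{equation}\label{global}
t\|h^{-2}u\|\leq K_O\bigl(\|Tu\|+\|u\|+\|1_O\lambda u\|\bigr).
\end{equation}

We call $\lambda$ \emph{admissible} if it is invariant, slowly varying, and at least $\lambda_0$. For $g=\lambda^{-1/2}$ the last two conditions read $|dg|\leq1/2$ and $0<g\leq\lambda_0^{-1/2}$, so they are convex. If $\lambda$ is admissible, so is $t\lambda$ for $t\geq1$.

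\begin{lemma}\label{existence}
For every sufficiently large constant $\lambda_*$, there is an admissible function equal to $\lambda_*$ near $Z$.
\end{lemma}
\begin{proof}
Replace $\lambda_0$ by its supremum over orbits, which is still locally bounded. Take a partition of unity by functions with bounded derivative, on whose supports $\lambda_0$ is bounded. A combination of them with sufficiently small positive coefficients satisfies the two conditions on $g$, and so does its average $g$ over $G$. Let $\psi$ be an invariant cutoff function with bounded derivative, equal to $1$ near $Z$, on whose support $\lambda_0$ is bounded. For large $\lambda_*$, we can take $\lambda^{-1/2}=\lambda_*^{-1/2}(\psi+(1-\psi)g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\lambda$ be admissible. It is bounded on some neighborhood $O$ of $Z$. So (\ref{global}) gives, on the domain of the closure $\overline T$,
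\begin{equation}\label{coercive}
\|h^{-2}v\|\leq K(\|\overline Tv\|+\|v\|).
\end{equation}

Let $u\in\dom T^*$. Let $\psi$ be a smooth function of $h$ which vanishes for small $h$. The support of $\psi\theta_R$ is compact, so $\psi\theta_Ru=\sum_k\chi_k\psi\theta_Ru$ is a finite sum. It lies in $W_c$ by Proposition \ref{local}(2). Testing against $W_c$ shows that
$$T(\psi\theta_Ru)=\psi\theta_RT^*u+[D,\psi\theta_R]u .$$
On the support of $\psi$ we have $\|[D,\theta_R]\|\leq K/R$, by Lemma \ref{sobolev}(3). Letting $R\to\infty$, we find that $\psi u\in\dom\overline T$ and
$$\overline T(\psi u)=\psi T^*u-i\sigma(d\psi)u .$$

Put $\psi_\eps=1-\theta(h/\eps)$. The sections $h\psi_\eps u$ are bounded in the graph norm as $\eps\to0$. So (\ref{coercive}) shows that $h^{-1}u\in L^2$. Since $\|\sigma(d\psi_\eps)\|\leq Kh^{-1}1_{\{h\leq\eps\}}$, it follows that $\psi_\eps u\to u$ in the graph norm of $T^*$. Hence $\overline T$ is self-adjoint.

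Now let $u$ range over a subset of $W_c$ which is bounded in the graph norm. By (\ref{chartwise}), each $\chi_ku$ ranges over a precompact subset of $L^2$. By (\ref{far}), the series $u=\sum\chi_ku$ converges uniformly. Hence the resolvent is compact.
\end{proof}

From now on $T$ also denotes the closure. The last paragraph of the proof is uniform along a homotopy, and along a segment of functions $\lambda^{-1/2}$. Moreover, the proof of Lemma \ref{existence} gives a function which is admissible for any two choices of $\lambda_0$ and of the metric. So Lemma \ref{homotopy} yields the following.

\begin{cor}\label{analyticindex}
The \emph{analytic index} $\ind(D,\Phi):=\ind(D+\lambda\Phi)$ is independent of the admissible function $\lambda$ and of the auxiliary choices, and it is invariant under homotopies. In particular, it depends only on $\sigma$ and $\Phi$, and not on the smooth measure.
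\end{cor}

\subsection{The spectral triple}

\begin{proof}[Proof of Theorem \ref{triple}]
Let $\ca A$ be the unital $*$-algebra of bounded smooth functions $a$ for which $\sigma(da)$ is bounded. It contains the bump functions of standard balls, so it separates points. It preserves $W_c$, and $[T,a]=-i\sigma(da)$ is bounded. Hence it preserves $\dom T$, and $(\ca A,L^2(M,S),T)$ is a spectral triple.

Fix a standard ball and a large level $l$. Consider sections $g\otimes w$ supported in the ball. Here $w\neq0$ is a fixed compactly supported element of $\dom B_l$, and $g$ is a test function on a fixed small ball of $\bb R^{l+d}$. Then $\|T(g\otimes w)\|\leq K\|g\|_{H^1}$. By the min-max principle, for large $r$ the operator $T$ has at least $cr^{l+d}$ eigenvalues in $[-r,r]$, with $c>0$. Since $l$ is arbitrary, no power of $(1+T^2)^{-1}$ is of trace class.
\end{proof}

\section{The index theorem}\label{indextheorem}

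We first record a consequence of (\ref{global}). Let $\lambda$ be admissible, let $\chi$ be a cutoff function equal to $1$ near $Z$, and put $T_t=t^{-1}D+\lambda\Phi$. There is $c>0$ such that for all large $t$,
\begin{equation}\label{concentration}
\|T_tu\|^2+\|\chi u\|^2\geq c\|u\|^2\qquad(u\in\dom T_t).
\end{equation}

\subsection{Reduction to a finite dimensional manifold}

\begin{lemma}\label{excision}
The analytic index is unchanged by restriction to an invariant open set $O\supseteq Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{existence}, choose admissible functions on $M$ and on $O$ which agree near $Z$. Let $T_t$ and $T_t'$ be the resulting operators. Take an invariant cutoff function $\chi$, equal to $1$ near $Z$ and supported where the two functions agree, with $\sigma(d\chi)$ bounded. Let $J$ be multiplication by $\chi$. Then $\|JT_t-T_t'J\|\leq K/t$. By (\ref{concentration}), Lemma \ref{comparison} applies for large $t$.
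\end{proof}

Sections \ref{operators} and \ref{analytic}, and Lemma \ref{excision}, also apply to a finite dimensional manifold $N$, with the terms $B_n$ and $C_n$ omitted. If $(D_N,\varphi)$ is an elliptic pair on $N$, then $(D_N+B_l,\varphi+C_l)$ is an elliptic pair on $N\times H_l$, whose Fredholm map is the projection to $H_l\subseteq H$. We call it the \emph{product pair}. Note that the analytic index involves $f$ only through the maps $p_l$ for large $l$.

\begin{lemma}\label{product}
The product pair has the same analytic index as $(D_N,\varphi)$.
\end{lemma}
\begin{proof}
Choose admissible functions $\lambda$ on $N\times H_l$ and $\lambda_N$ on $N$, equal to the same constant $\lambda_*$ near the singular set $Z\subseteq N$. Let $T_t$ be the operator of the product pair, and put
$$T'_t=(t^{-1}D_N+\lambda_N\varphi)+(t^{-1}B_l+\lambda_*C_l).$$
This is a graded tensor sum of self-adjoint operators with compact resolvent. By Lemma \ref{bott}, its index is $\ind(D_N,\varphi)$.

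Take $\chi$ as in the previous proof, supported where $T_t$ and $T_t'$ agree. Take a cutoff function $\chi_N$ on $N$, equal to $1$ near $Z$, and $r>0$ such that $\chi_N(x)\leq\chi(x,y)+|y|/r$. By (\ref{concentration}) on $N$ and Lemma \ref{bott},
$$c\|u\|^2\leq\|T_t'u\|^2+\|\chi_Nu\|^2,\qquad\lambda_*^2\|\,|y|u\|^2\leq\|T_t'u\|^2+\lambda_*t^{-1}\|u\|^2 .$$
Hence $T'_t$ also satisfies (\ref{concentration}) for large $t$, with a smaller $c$. We apply Lemma \ref{comparison} with $J=\chi$.
\end{proof}

\begin{pro}\label{reduction}
Let $(D,\Phi)$ be an elliptic pair. For large $l$ there is an elliptic pair $(D_N,\varphi)$ on an invariant open set $N\subseteq N_l$ whose symbol represents $[\sigma+\Phi]$, and which has the same analytic index.
\end{pro}
\begin{proof}
We use the notation of Section \ref{symbolclass}. By Lemma \ref{excision} and the homotopy (\ref{segment}), we may replace $(D,\Phi)$ by $(D^{[l]},\Phi^{[l]})$ on $O$. Let $N$ be an invariant relatively compact open neighborhood of the singular set of this pair in $N_l\cap O$.

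Send $(x,y)\in N\times H_l$ to the image of $x$ under the time one flow of the vector field $X(y)$. For small $r$ this map is defined on $N\times\{|y|<r\}$. It sends $N\times\{y\}$ diffeomorphically onto an open subset of $p_l^{-1}(y)$. So it is an equivariant open embedding into $O$, under which $p_l=y$. Parallel transport along the flow identifies $E_l$ with the pullback of $E_l|_N$. We restrict to this open set by Lemma \ref{excision}.

Write $\xi=\zeta|_{TN}$, and consider the symbols and potentials
$$\sigma_l(x,sy;\xi)+\sum_{j>l}\alpha_j\,\zeta\bigl(sX_j+(1-s)\partial_j\bigr)c_j,\qquad\varphi_l(x,sy)+C_l .$$
By Lemma \ref{split} and (\ref{square}), they define a homotopy whose singular set is independent of $s$. At $s=1$ we have the given symbol and potential. At $s=0$ we have those of a product pair, whose symbol on $N$ is $a_l|_{T^*N}$. Lemmas \ref{excision} and \ref{product} finish the proof.
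\end{proof}

\subsection{The finite dimensional case}

Theorem \ref{main}(2) follows from Proposition \ref{reduction} and the next statement. We deduce it from Theorem \ref{AS} by the standard semiclassical calculus \cite{Zwo}.

\begin{pro}
Let $(D,\varphi)$ be an elliptic pair with symbol $\sigma$ on a finite dimensional $G$-manifold $N$. Then $\ind(D,\varphi)=\tind[\sigma+\varphi]$.
\end{pro}
\begin{proof}
By excision and homotopy invariance, we may assume that the coefficients are smooth. Put $\hbar=1/t$. Then $T_t=\hbar D+\lambda\varphi$ has the semiclassical principal symbol $a=\sigma+\lambda\varphi$, and $[a]=[\sigma+\varphi]$. The set $\Sigma$ where $a$ is not invertible is compact. It lies over $Z$, and in $\{|\xi|<r\}$ for some $r$.

Take an invariant function $\chi_0\in C_c^\infty(N,[0,1])$ equal to $1$ near $Z$. Take a smooth function $g:[0,\infty)\to(0,1]$ such that $g=1$ on $[0,r]$, $zg(z)\geq r$ for $z\geq r$, and $zg(z)$ is constant for large $z$. Put
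$$b(x,\xi)=a\bigl(x,\chi_0(x)g(|\xi|)\xi\bigr).$$
This is a classical elliptic symbol of order $0$. It equals $a$ near $\Sigma$ and is invertible off $\Sigma$. Deforming the factor $\chi_0g$ linearly to $1$ shows that $[b]=[a]$. Outside $\supp\chi_0$ the symbol $b$ is an invertible bundle map, and we deform it there so that it is unitary outside a compact set. Let $Q_\hbar$ be an odd invariant self-adjoint quantization of $b$, equal to $b$ outside a compact set. By Theorem \ref{AS}, $\ind Q_\hbar=\tind[a]$.

Take an invariant real function $\chi\in C_c^\infty(T^*N)$, equal to $1$ near $\Sigma$ and supported where $a=b$. Let $J$ be an even invariant quantization of $\chi$ with compactly supported smooth kernel. Since $\chi a=b\chi$, we have $JT_t-Q_\hbar J=O(\hbar)$. Since $b^2+\chi^2$ is uniformly positive, so is $Q_\hbar^2+JJ^*$ for small $\hbar$.

The symbol $e=\chi_0(1-\chi)a^{-1}$ has order $-1$, and so
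$$\chi_0={\rm Op}_\hbar(e)\,T_t+\chi_0J+O(\hbar).$$
Together with (\ref{concentration}) for $\chi_0$, this gives $\|T_tu\|^2+\|Ju\|^2\geq c\|u\|^2$, with $c>0$ independent of small $\hbar$. Lemma \ref{comparison} now shows that $\ind T_t=\ind Q_\hbar$.
\end{proof}

\section{Applications}\label{applications}

We first compute the index of the Dirac operator of Proposition \ref{dirac}, for trivial $G$. Let $N$ be a relatively compact open neighborhood of $Z=f^{-1}(0)$ in $N_l$. For a small regular value $v$ of $f:N\to V_l$, the set $Y=N\cap f^{-1}(v)$ is a closed $Spin^c$-manifold of dimension $d$, and $TY=\ind(df)|_Y$ stably. Its fundamental class in $H_d(M)$ is the \emph{virtual fundamental class} $[Z]^{\rm vir}$.

\begin{proof}[Proof of Corollary \ref{diracintro}]
The symbol $a_l$ is Clifford multiplication by $(\xi,f)\in T^*N\oplus V_l$. Deforming $f$ to $f-v$, we see that $[a_l]$ is the image under $i_!$ of the symbol of the Dirac operator of $Y$ with coefficients in $F$. The formula follows from Theorem \ref{main} and the cohomological index formula on $Y$.
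\end{proof}

\begin{cor}
Let $M\subseteq H$ be open, and let $f$ be the sum of the identity and a smooth compact map, with $f^{-1}(0)$ compact. Then the index of the Dirac operator of $(M,f)$ is the Leray--Schauder degree of $f$ at $0$.
\end{cor}
\begin{proof}
The segment from $df$ to the identity trivializes the index bundle. With the resulting orientation, $[Y]$ counts the solutions of $f=v$ in $N$ with their Leray--Schauder signs.
\end{proof}

Next we show that our operators exhaust the group of symbols. Let $K_0(M)$ denote $K$-homology with compact supports. The first assertion below is close to results of \cite{Muk,DT}.

\begin{pro}
For trivial $G$ we have $K(T^*M)\cong K_0(M)$. Every element is the symbol class of an elliptic pair on an open subset of $M$.
\end{pro}
\begin{proof}
Poincar\'e duality identifies $K(T^*N_l)$ with $K_0(N_l)$, and $i_!$ with $i_*$. On a compact set $L\subseteq M$ we have $p_l\to0$ uniformly. For large $l$, moving each $m\in L$ along the flow of $-X(p_l(m))$ for unit time deforms $L$ into $N_l$, and fixes $L\cap N_l$. Hence $\varinjlim K_0(N_l)=K_0(M)$.

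By \cite{BHS}, every class is represented by a closed even dimensional $Spin^c$-manifold $Y$, a vector bundle on $Y$, and a map from $Y$ to some $N_l$. After increasing $l$, we may take this map to be an embedding. On a tubular neighborhood of $Y$ in $N_l$, the twisted Dirac symbol of $Y$ plus the normal Bott symbol is the symbol of an elliptic pair. We transfer its product pair to $M$ by the embedding in the proof of Proposition \ref{reduction}.
\end{proof}

We finish with gauge theory. The standard facts on the Seiberg--Witten equations used below are in \cite{Mor,Fur}.

Let $\ca X$ be a closed connected $Spin^c$ four-manifold with $b_+\geq2$ and a homology orientation. Suppose that the expected dimension of the moduli space is $2r\geq0$. Choose a perturbation with no reducible solutions. The equations are then a Fredholm section, with compact zero set, of a Hilbert bundle over the manifold of irreducible configurations modulo gauge. By Kuiper's theorem \cite{Kui} the bundle is trivial, so the section is a Fredholm map $f$ on an open neighborhood $M$ of its zero set.

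For $M$ small enough, $df$ is homotopic through Fredholm operators to the linearization without its terms of order zero. So $\ind(df)$ is the sum of a complex virtual bundle and an oriented trivial one, and it is $Spin^c$. Let $L$ be the line bundle for which the Seiberg--Witten invariant is $\langle c_1(L)^r,[Z]^{\rm vir}\rangle$.

\begin{cor}
Without any transversality assumption, the Seiberg--Witten invariant equals
$$\sum_{k=0}^r(-1)^{r-k}\binom rk\ind(D_{L^k},\Phi).$$
\end{cor}
\begin{proof}
We have ${\rm ch}((L-1)^r)=c_1(L)^r$ modulo terms of degree greater than $2r$. Apply Corollary \ref{diracintro}.
\end{proof}

Now let $\ca X$ be spin, with $b_1=0$, signature $-16k$ and $b_+=m>0$. Let $G=Pin(2)=U(1)\cup jU(1)$, and let $\widetilde{\bb R}$ be its sign representation. In the Coulomb gauge, the monopole map $f_0$ is a smooth equivariant map between Hilbert spaces with compact zero set. Its derivative differs by compact operators from a fixed linear operator $\ell$, whose index is $k\bb H-m\widetilde{\bb R}$.

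Let $M$ be the product of two copies of the whole configuration space, and let $f=f_0\times f_0$. Then $df$ is homotopic to the complex linear operator $\ell\otimes\bb C$. We use the resulting $Spin^c$-structure, for which $E_l=\Lambda T_l\otimes\Lambda V_l^*$ at the origin when $V_l$ is a complex subspace.

\begin{pro}
The Dirac operator of $(M,f)$ has the equivariant index
$$2^{m-2k-1}\bigl(1-[\widetilde{\bb R}\otimes\bb C]\bigr)\in R(Pin(2)).$$
\end{pro}
\begin{proof}
By Theorem \ref{main}, we can compute the character by applying the Atiyah--Segal fixed point formula \cite{ASe} to $a_l$.

The fixed points of a generic element of $U(1)$ are the configurations whose spinors vanish. There $f$ is linear, injective and not surjective. Adding a vector outside its image deforms the restriction of $a_l$ to an invertible symbol. So the character vanishes on $U(1)$.

The only fixed point of $j$ is the origin. Its contribution is
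$$\frac{\det(1-j\mid{\rm coker}\,\ell\otimes\bb C)}{\det(1-j\mid\ker\ell\otimes\bb C)}=\frac{2^m}{4^k}.$$
All elements of $jU(1)$ are conjugate to $j$, so the character is determined.
\end{proof}

The multiplicity of the trivial representation is an integer, and so $m\geq2k+1$. This is Furuta's inequality \cite{Fur}, and the character computation is that of \cite{Fur,Bry}. What Theorem \ref{main} adds is an operator on the configuration space which has this index, in the way that the Dirac operator of $\ca X$ accounts for Rokhlin's theorem.

\begin{thebibliography}{GWY}
\bibitem[Ara]{Ara} A. Arai, A general class of infinite dimensional Dirac operators and path integral representation of their index, J. Funct. Anal. 105 (1992).
\bibitem[ASe]{ASe} M. F. Atiyah and G. B. Segal, The index of elliptic operators II, Ann. of Math. 87 (1968).
\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, The index of elliptic operators I, III, Ann. of Math. 87 (1968).
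\bibitem[BHS]{BHS} P. Baum, N. Higson and T. Schick, On the equivalence of geometric and analytic $K$-homology, Pure Appl. Math. Q. 3 (2007).
\bibitem[Bes]{Bes} C. Bessaga, Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere, Bull. Acad. Polon. Sci. 14 (1966).
\bibitem[Bry]{Bry} J. Bryan, Seiberg--Witten theory and $\bb Z/2^p$ actions on spin $4$-manifolds, Math. Res. Lett. 5 (1998).
\bibitem[Cal]{Cal} C. Callias, Axial anomalies and index theorems on open spaces, Comm. Math. Phys. 62 (1978).
\bibitem[DT]{DT} D. Dumitra\c scu and J. Trout, On $C^*$-algebras and $K$-theory for infinite-dimensional Fredholm manifolds, Topology Appl. 153 (2006).
\bibitem[EE1]{EE1} J. Eells and K. D. Elworthy, Open embeddings of certain Banach manifolds, Ann. of Math. 91 (1970).
\bibitem[EE2]{EE2} J. Eells and K. D. Elworthy, Wiener integration on certain manifolds, in: Problems in Non-Linear Analysis (C.I.M.E., Varenna, 1970).
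\bibitem[Fur]{Fur} M. Furuta, Monopole equation and the $11/8$-conjecture, Math. Res. Lett. 8 (2001).
\bibitem[Get]{Get} E. Getzler, Degree theory for Wiener maps, J. Funct. Anal. 68 (1986).
\bibitem[GWY]{GWY} S. Gong, J. Wu and G. Yu, The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert--Hadamard spaces, Geom. Funct. Anal. 31 (2021).
\bibitem[HK]{HK} N. Higson and G. Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, Invent. Math. 144 (2001).
\bibitem[HKT]{HKT} N. Higson, G. Kasparov and J. Trout, A Bott periodicity theorem for infinite dimensional Euclidean space, Adv. Math. 135 (1998).
\bibitem[JLW]{JLW} A. Jaffe, A. Lesniewski and J. Weitsman, Index of a family of Dirac operators on loop space, Comm. Math. Phys. 112 (1987).
\bibitem[Kui]{Kui} N. H. Kuiper, The homotopy type of the unitary group of Hilbert space, Topology 3 (1965).
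\bibitem[Kuo]{Kuo} H.-H. Kuo, Integration theory on infinite-dimensional manifolds, Trans. Amer. Math. Soc. 159 (1971).
\bibitem[LS]{LS} Y. Loizides and Y. Song, Quantization of Hamiltonian loop group spaces, Math. Ann. 374 (2019).
\bibitem[Mor]{Mor} J. W. Morgan, The Seiberg--Witten Equations and Applications to the Topology of Smooth Four-Manifolds, Princeton University Press, 1996.
\bibitem[Muk]{Muk} K. K. Mukherjea, The homotopy type of Fredholm manifolds, Trans. Amer. Math. Soc. 149 (1970).
\bibitem[T1]{T1} D. Takata, An analytic $LT$-equivariant index and noncommutative geometry, arXiv:1701.06055.
\bibitem[T2]{T2} D. Takata, An infinite-dimensional index theorem and the Higson--Kasparov--Trout algebra, Ann. K-Theory 7 (2022).
\bibitem[T3]{T3} D. Takata, Topological aspects of the equivariant index theory of infinite-dimensional $LT$-manifolds, arXiv:2007.08899.
\bibitem[T4]{T4} D. Takata, An index theorem for loop spaces, arXiv:2208.12129.
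\bibitem[T5]{T5} D. Takata, Geometric $K$-homology and operator $K$-theory for Hilbert manifolds, arXiv:2608.26560.
\bibitem[Zwo]{Zwo} M. Zworski, Semiclassical Analysis, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
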